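\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Ein}{\mathbf{Ein}}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\Pj}{\mathbf P}
\newcommand{\bb}{\mathbf b}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Span}{\operatorname{Span}}

\title[Rigidity of diamonds via convex duality]{Rigidity of diamonds in the Einstein universe via convex duality}
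\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalumeau and Galiay proved that, for $p,q\geq 1$, diamonds are the only proper almost-homogeneous domains of the Einstein universe $\Ein^{p,q}$. We give a short proof of their theorem, valid in all these signatures at once. It uses no invariant distance, and relies only on linear algebra, supporting hyperplanes and Minkowski's theorem on extreme points. It also works under a weaker hypothesis than properness: it is enough that the closure of the domain miss some projective hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about domains (nonempty connected open sets) of the Einstein universe $\Ein^{p,q}$, the quadric formed by the isotropic lines of $\R^{p+1,q+1}$. A domain $\Omega$ is \emph{proper} when some stereographic projection maps it to a bounded subset of $\R^{p,q}$. It is \emph{almost-homogeneous} when each of its boundary points is a limit of images of a compact subset of $\Omega$ under the conformal group, in the sense of Definition~\ref{def_ah}. Our purpose is to classify such domains by an elementary argument.

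\subsection{The Riemannian case}
For $p=0$ the Einstein universe is a round sphere, and no rigidity can be expected. Besides round discs, the $2$-sphere contains the discs preserved by cocompact quasi-Fuchsian groups, and all of them are proper and almost-homogeneous.

\subsection{Higher signature}
From now on $p,q\geq 1$. The product $\Hyp^p\times\Hyp^q$, with the conformal class of $-g_{\Hyp^p}\oplus g_{\Hyp^q}$, has a standard realization as a proper homogeneous domain of $\Ein^{p,q}$, called a \emph{diamond} (Definition~\ref{def_diamond}). Chalumeau and Galiay showed that there is no other example.

\begin{thm}[{\cite[Thm.~1.1]{CG}}]\label{thm_CG}
Let $p,q\geq1$. If a domain $\Omega\subset\Ein^{p,q}$ is proper and almost-homogeneous, then $\Omega$ is a diamond.
\end{thm}

Properness means that $\overline\Omega$ misses a projective hyperplane \emph{tangent} to the quadric. Tangency plays no role in our argument, so we prove the following statement, which contains Theorem~\ref{thm_CG}.

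\begin{thm}\label{thm_main}
Let $p,q\geq1$ and let $\Omega\subset\Ein^{p,q}$ be an almost-homogeneous domain. If $\overline\Omega$ is disjoint from some hyperplane of $\Pj(\R^{p+1,q+1})$, then $\Omega$ is a diamond.
\end{thm}

\subsection{Earlier work on domains in flag manifolds}
Zimmer \cite{Zim} studied proper domains with cocompact automorphism group in general flag manifolds, and proved that they are \emph{dually convex}. Van Limbeek and Zimmer \cite{vLZ} obtained a rigidity theorem for convex divisible domains in $\operatorname{Gr}_p(\R^{2p})$ through a study of their extreme points. Galiay \cite{Gal24} treated the Shilov boundaries of Hermitian symmetric spaces of tube type, which include the Lorentzian Einstein universe. See \cite{Gal26} for the state of the general question, and \cite{Cha} for a classification of certain nonproper Lorentzian domains.

The proof of Theorem~\ref{thm_CG} in \cite{CG} has two parts. The first shows that the lightcone of a \emph{photon-extremal} boundary point does not meet $\Omega$ \cite[Prop.~5.1]{CG}. It depends on dual convexity, on the Markowitz distance \cite{Mar} and its values along photons, on estimates for chains of photons, and on the dynamics of contracting sequences \cite[Sect.~2--5]{CG}. The shorter Lorentzian argument of \cite[Sect.~6.3]{CG} also needs this part. The second part \cite[Sect.~7]{CG} passes to the projective convex hull of $\Omega$ and sorts its extreme points into two orthogonal families. This gives an invariant splitting of $\R^{p+1,q+1}$, and $\Omega$ is then identified from a case-by-case description of the open orbits attached to such splittings \cite[Prop.~3.6]{CG}.

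We keep the plan of the second part, which is due to Chalumeau and Galiay. Our contribution is to show that the tools of the first part can all be dispensed with, by working from the start with the convex hull and its dual cone. The case analysis disappears as well. No result of the papers above is used in the proof.

\subsection{Outline of the proof}

\subsubsection{Two convex cones}
Lift $\Omega$ to a cone $\Ot$ of isotropic vectors. Let $\Cc$ be its closed convex hull, and $\Cc^*$ the dual of $\Cc$ for the ambient bilinear form. As $p,q\geq1$, the quadric is saddle-shaped, so $\Ot$ lies in the interior of $\Cc$ (Lemma~\ref{lem_interior}). This fact appears, with another proof, as \cite[Lem.~7.1]{CG}.

\subsubsection{Extreme points}
Each boundary point of $\Omega$ yields a limit $T$ of rescaled automorphisms, which preserves both cones (Lemma~\ref{lem_limit}). If the point spans an extreme ray of $\Cc$, the image of $T$ is the corresponding line, so this line meets $\Cc^*\smallsetminus\{0\}$ (Proposition~\ref{prop_extreme}). Limits of this kind are a standard device in convex projective geometry; see \cite[Prop.~5.6]{IZ}, and \cite[Lem.~3.3]{DGK} for the behaviour of the scaling factors. Applying $T$ to $\Cc^*$ is the linear counterpart of the last step in the proof of \cite[Prop.~5.1]{CG}.

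\subsubsection{The splitting}
It follows that $\Cc$ is the sum of the orthogonal cones $\Cc\cap\Cc^*$ and $\Cc\cap(-\Cc^*)$. The resulting splitting defines an invariant quadratic form, which is positive on $\Ot$ and zero on its boundary. Its factors are Lorentzian because $\Cc$ contains no line.

\subsection{Organization of the paper}
Section~\ref{sect_prelim} gives the definitions. The two cones are introduced in Section~\ref{sect_cones}, and extreme points are studied in Section~\ref{sect_dyn}. Theorem~\ref{thm_main} is proved in Section~\ref{sect_proof}.

\section{Preliminaries}\label{sect_prelim}

We set up notation and state the two facts of convex geometry that we need.

\subsection{The Einstein universe}
Let $V=\R^{p+1,q+1}$, with bilinear form $\bb$. In a signature, the number of minus signs comes first. Let $\Nc$ be the set of nonzero isotropic vectors of $V$, so that $\Ein^{p,q}=\Pj(\Nc)$. The \emph{lightcone} of $\Pj(\xi)\in\Ein^{p,q}$ is $\Ein^{p,q}\cap\Pj(\xi^\perp)$, and a domain is \emph{proper} if its closure misses some lightcone.

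As in \cite{CG}, the group $\Conf(\Omega)$ is the stabilizer of $\Omega$ in $\PO(p+1,q+1)$. When $p+q\geq3$, Liouville's theorem identifies it with the group of all conformal diffeomorphisms of $\Omega$.

\begin{definition}\label{def_ah}
A domain $\Omega$ is \emph{almost-homogeneous} if each point of $\partial\Omega$ is the limit of a sequence $(g_k\cdot z_k)$, where $g_k\in\Conf(\Omega)$ and $(z_k)$ converges in $\Omega$.
\end{definition}

\subsection{Diamonds}
We use the projective description of \cite[Sect.~3.3.2]{CG}.

\begin{definition}\label{def_diamond}
Let $V=V_+\oplus V_-$ be an orthogonal splitting, with $V_+$ of signature $(p,1)$ and $V_-$ of signature $(1,q)$. Let $H_\pm$ be one of the two sheets of the hyperboloid $\{v\in V_\pm\mid\bb(v,v)=\pm1\}$. The domain $\Pj(H_++H_-)\subset\Ein^{p,q}$ is called a \emph{diamond}.
\end{definition}

In a suitable stereographic projection, a diamond is the set $\{(y,z)\in\R^p\times\R^q\mid |y|+|z|<1\}$. For $p=1$ this is the usual causal diamond. We will not need this description.

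\subsection{Convex sets}
Both statements below are classical, see \cite[Sect.~11, 17, 18]{Roc}.

\begin{fact}\label{fact_convex}
In a finite-dimensional real vector space, the following hold.
\begin{enumerate}
\item If a point $x$ of a convex cone is not interior to it, then some nonzero linear form is nonnegative on the cone and vanishes at $x$.
\item (Minkowski) If $K$ is compact, then $\Conv(K)$ is compact and is the convex hull of its extreme points, all of which belong to $K$.
\end{enumerate}
\end{fact}

\section{The convex hull of a domain}\label{sect_cones}

From here to the end of the proof, $\Omega$ is a domain satisfying the hypotheses of Theorem~\ref{thm_main}, and $\ell$ is a linear form on $V$ with $\overline\Omega\cap\Pj(\ker\ell)=\emptyset$.

\subsection{First definitions}
Set
\[
\Ot=\{v\in\Nc\mid\Pj(v)\in\Omega,\ \ell(v)>0\},\qquad
K=\{v\in\Nc\mid\Pj(v)\in\overline\Omega,\ \ell(v)=1\}.
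\]
The set $\Ot$ is open in $\Nc$ and connected. The set $K$ projects homeomorphically onto $\overline\Omega$, so it is compact, and $K\smallsetminus\Ot$ corresponds to $\partial\Omega$. The preimage of $\Omega$ in $\Nc$ has two components, $\Ot$ and $-\Ot$. Hence each element of $\Conf(\Omega)$ has a lift in the group
\[
G=\{g\in\operatorname{O}(p+1,q+1)\mid g\Ot=\Ot\}.
\]
Consider the closed convex cones
\[
\Cc=\R_{\geq0}\cdot\Conv(K),\qquad
\Cc^*=\{w\in V\mid\bb(w,v)\geq0\text{ for all }v\in\Cc\}.
\]
Since $\Cc$ is the closed convex hull of $\Ot$, both are $G$-invariant. The cone $\Cc^*$ has nonempty interior, because every linear form close to $\ell$ is positive on $K$. Finally, fix a norm on $V$ whose unit ball contains $K$. Then
\begin{equation}\label{eq_norm}
\|v\|\leq\ell(v)\quad\text{for all }v\in\Cc .
\end{equation}
In particular $\Cc\cap(-\Cc)=\{0\}$.

\subsection{The domain is interior to its convex hull}
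The next lemma is where the assumption $p,q\geq1$ enters.

\begin{lem}\label{lem_interior}
A nonzero linear form that is nonnegative on $\Ot$ is positive on $\Ot$. Consequently, $\Ot$ is contained in the interior of $\Cc$.
\end{lem}

\begin{proof}
Let $f$ be a linear form that is nonnegative on $\Ot$ and vanishes at some $x\in\Ot$. Pick $y\in\Nc$ with $\bb(x,y)=1$. The space $W=\{x,y\}^\perp$ has signature $(p,q)$. For $u\in W$, the two vectors $x\pm u-\frac12\bb(u,u)y$ are isotropic, so they lie in $\Ot$ when $u$ is small. Applying $f$ to them gives
\[
|f(u)|\leq-\tfrac12\,\bb(u,u)f(y)\quad\text{for all small }u\in W.
\]
As $\bb(u,u)$ takes both signs, we get $f(y)=0$, and then $f|_W=0$. Thus $f=0$. The second assertion follows from Fact~\ref{fact_convex}.(1).
\end{proof}

\section{Dynamics at boundary points}\label{sect_dyn}

In this section we express almost-homogeneity in terms of endomorphisms of $V$, and we deduce that the extreme rays of $\Cc$ lie in $\Cc^*\cup(-\Cc^*)$.

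\subsection{Limits of automorphisms}

\begin{lem}\label{lem_limit}
Let $a\in K\smallsetminus\Ot$. There exist $x\in\Ot$, elements $g_k\in G$ and positive numbers $t_k\to0$ such that $t_kg_k$ converges to some $T\in\End(V)$ with $Tx=a$.
\end{lem}

\begin{proof}
Almost-homogeneity provides $g_k\in G$ and a convergent sequence $x_k\to x$ in $\Ot$ such that $\Pj(g_kx_k)\to\Pj(a)$. Put $t_k=1/\ell(g_kx_k)$ and $T_k=t_kg_k$. Then $\ell(T_kx_k)=1$ and $T_kx_k\to a$.

By Lemma~\ref{lem_interior}, there is $r>0$ such that $x_k\pm v\in\Cc$ whenever $\|v\|\leq r$ and $k$ is large. Since $T_k$ preserves $\Cc$, inequality \eqref{eq_norm} gives, for such $v$ and $k$,
\[
2\|T_kv\|\leq\|T_k(x_k+v)\|+\|T_k(x_k-v)\|\leq2\,\ell(T_kx_k)=2 .
\]
So $(T_k)$ is bounded. After extraction it converges to some $T$, and $Tx=a$.

If $T$ were invertible, the isotropic vectors $T_k^{-1}a$ would converge to $x$. They would then lie in $\Ot$ for large $k$, and so would $a$, since $T_k\Ot=\Ot$. Therefore $\det T=0$. As $|\det T_k|=t_k^{\dim V}$, this means that $t_k\to0$.
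\end{proof}

\subsection{Extreme points}

\begin{prop}\label{prop_extreme}
Every extreme point $a$ of $\Conv(K)$ belongs to $\Cc^*$ or to $-\Cc^*$.
\end{prop}

\begin{proof}
Since $\Conv(K)=\Cc\cap\{\ell=1\}$, the point $a$ spans an extreme ray of $\Cc$. In other words, for $z\in V$,
\begin{equation}\label{eq_extreme}
a+z\in\Cc\ \text{ and }\ a-z\in\Cc\quad\Longrightarrow\quad z\in\R a .
\end{equation}
In particular $a$ is not interior to $\Cc$, so $a\in K\smallsetminus\Ot$ by Lemma~\ref{lem_interior}. Let $x$ and $T$ be given by Lemma~\ref{lem_limit}. The cones $\Cc$ and $\Cc^*$ are closed and $G$-invariant, so $T$ maps each of them into itself.

As $T\neq0$ and $\Cc^*$ has nonempty interior, there is $w\in\Cc^*$ with $Tw\neq0$. The point $x$ is interior to $\Cc$, so after shrinking $w$ we have $x\pm w\in\Cc$. Then $a\pm Tw\in\Cc$. By \eqref{eq_extreme}, the vector $Tw\in\Cc^*$ is a nonzero multiple of $a$.
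\end{proof}

\section{Proof of the main theorem}\label{sect_proof}

We now build the splitting of Definition~\ref{def_diamond} and identify $\Omega$.

\subsection{An invariant splitting}
Put
\[
\Cc_+=\Cc\cap\Cc^*,\qquad\Cc_-=\Cc\cap(-\Cc^*),\qquad V_\pm=\Span(\Cc_\pm).
\]
All these sets are $G$-invariant. Proposition~\ref{prop_extreme} and Minkowski's theorem give $\Cc=\Cc_++\Cc_-$. Since $\Cc$ has nonempty interior, $V=V_++V_-$. For $u\in\Cc_+$ and $w\in\Cc_-$, the number $\bb(u,w)$ is both nonnegative and nonpositive, so $V_+\perp V_-$. Thus $V_+\cap V_-$ is orthogonal to all of $V$, and is zero. We obtain a $G$-invariant orthogonal splitting
\[
V=V_+\oplus V_-
\]
into nondegenerate subspaces. Writing $v=v_++v_-$ accordingly, we have
\begin{equation}\label{eq_proj}
v\in\Cc\quad\Longrightarrow\quad v_+\in\Cc_+\ \text{ and }\ v_-\in\Cc_- .
\end{equation}

\subsection{End of the proof of Theorem~\ref{thm_main}}
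Consider the $G$-invariant quadratic form
\[
Q(v)=\bb(v_+-v_-,v)=\bb(v_+,v_+)-\bb(v_-,v_-),
\]
and let $U=\{v\in\Nc\mid Q(v)>0\}$.

\begin{lem}\label{lem_component}
The set $\Ot$ is a connected component of $U$.
\end{lem}

\begin{proof}
Let $x\in\Ot$. By \eqref{eq_proj}, the nonzero vector $x_+-x_-$ lies in $\Cc^*$. Lemma~\ref{lem_interior}, applied to $\bb(x_+-x_-,\cdot)$, gives $Q(x)>0$. So $\Ot$ is a connected open subset of $U$.

A point of $\Nc\smallsetminus\Ot$ in the closure of $\Ot$ is a positive multiple of some $a\in K\smallsetminus\Ot$. With the notation of Lemma~\ref{lem_limit},
\[
Q(a)=\lim_k Q(t_kg_kx)=\lim_k t_k^2\,Q(x)=0 .
\]
Hence $\Ot$ is also closed in $U$.
\end{proof}

Let $S_\pm=\{v\in V_\pm\mid\bb(v,v)=\pm1\}$. A vector $v$ lies in $U$ exactly when $\bb(v_+,v_+)=-\bb(v_-,v_-)>0$. So $(s,u,w)\mapsto s(u+w)$ is a homeomorphism from $\R_{>0}\times S_+\times S_-$ onto $U$. By Lemma~\ref{lem_component}, there are connected components $H_+$ of $S_+$ and $H_-$ of $S_-$ such that
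\[
\Omega=\Pj(H_++H_-),\qquad H_++H_-\subset\Ot .
\]

It remains to find the signatures of $V_+$ and $V_-$. By \eqref{eq_proj} we have $H_\pm\subset\Cc$, so neither $H_+$ nor $H_-$ contains two opposite vectors. Take $u\in H_+$. If the signature of $V_+$ had two plus signs or more, there would be $u'\in S_+$ orthogonal to $u$, and the path $\theta\mapsto(\cos\theta)u+(\sin\theta)u'$ would join $u$ to $-u$ in $S_+$. So $V_+$ has exactly one plus sign. In the same way, $V_-$ has exactly one minus sign. Since $V$ has signature $(p+1,q+1)$, the signatures of $V_+$ and $V_-$ are $(p,1)$ and $(1,q)$. Thus $\Omega$ is a diamond, which proves Theorem~\ref{thm_main}, and with it Theorem~\ref{thm_CG}. \qed

\begin{rmk}
For a general domain, missing a hyperplane is strictly weaker than being proper. Let $e\in V$ satisfy $\bb(e,e)=-1$, and let $S$ be the unit sphere of a positive definite $(q+1)$-dimensional subspace of $e^\perp$. A thin neighbourhood of $\Pj(e+S)$ in $\Ein^{p,q}$ has closure disjoint from $\Pj(e^\perp)$. It is not proper: for $\xi\in\Nc$ we have $|\bb(\xi,e)|\leq\max_S\bb(\xi,\cdot)$, so $\bb(\xi,\cdot)$ vanishes somewhere on the connected set $e+S$.
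\end{rmk}

\begin{rmk}
When $p=q=1$, the convention $\Conf(\Omega)\subset\PO(2,2)$ is needed for Theorem~\ref{thm_CG} to hold. In null coordinates on $\R^{1,1}$, consider the punctured square $(-1,1)^2\smallsetminus\{0\}$. Products of two increasing diffeomorphisms of $(-1,1)$ fixing $0$ act on it conformally, and transitively on each open quadrant. It is therefore almost-homogeneous under its group of conformal diffeomorphisms, although it is not a diamond.
\end{rmk}

\end{document}
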